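\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper,height=23.5cm,hmargin={2.5cm,2.0cm}]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\B{\mathbb B}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\z{\mathbf z}
\def\n{\mathbf n}
\def\k{\mathbf k}
\def\0{\mathbf 0}
\def\1{\mathbf 1}
\def\bxi{\boldsymbol\xi}
\def\bal{\boldsymbol\alpha}
\def\mm{\mathfrak m}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\centerline{\textbf{A short proof of the operator estimate in homogenization}}
\centerline{\textbf{of non-symmetric convolution type operators}}

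\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

\medskip
Let $\A_\eps$ be a non-symmetric convolution type operator in $L_2(\R^d)$ with an $\eps$-periodic coefficient and a kernel having a finite third moment. Piatnitski, Sloushch, Suslina and Zhizhina proved that $(\A_\eps+I)^{-1}$ differs from $(\A^0+\eps^{-1}\langle\bal,\nabla\rangle+I)^{-1}q_0(\x/\eps)$ by $O(\eps)$ in the operator norm, where $\A^0$ is the effective operator, $\bal$ is the effective drift and $q_0$ is the invariant density. We give a short self-contained proof of this theorem under the same hypotheses. It uses one energy inequality and one explicit test function, and no spectral theory. The constant in the estimate depends on the periodic coefficient only through its upper and lower bounds.

\bigskip
\noindent\textbf{Keywords}: convolution type operators, periodic homogenization, operator estimates, effective drift, invariant density.

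\section*{Introduction}

\noindent{\sl The problem and the result}

For $\eps>0$ consider the bounded operator in $L_2(\R^d)$ given by
\begin{equation}\label{Aeps}
\A_\eps u(\x)=\eps^{-d-2}\int_{\R^d}a\Big(\frac{\x-\y}\eps\Big)\mu\Big(\frac\x\eps,\frac\y\eps\Big)\big(u(\x)-u(\y)\big)\,d\y .
\end{equation}
The kernel $a\ge0$ is integrable and has a finite third moment. The coefficient $\mu$ is periodic and lies between two positive constants $\mu_\pm$. Neither function is required to be symmetric. Piatnitski, Sloushch, Suslina and Zhizhina \cite[Theorem 4.1]{PSSZ} proved that
\begin{equation}\label{intro}
\big\|(\A_\eps+I)^{-1}-(\A^0+\eps^{-1}\langle\bal,\nabla\rangle+I)^{-1}[q_0^\eps]\big\|_{L_2(\R^d)\to L_2(\R^d)}\le C\eps,\qquad \eps>0 .
\end{equation}
Here $\A^0=-\operatorname{div}g^0\nabla$ is the {\it effective operator}, $\bal\in\R^d$ is the {\it effective drift}, and $[q_0^\eps]$ is multiplication by $q_0(\x/\eps)$, where $q_0$ is the periodic {\it invariant density}.

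The aim of this paper is a simpler proof of \eqref{intro}, see Theorem \ref{main}. The hypotheses and the objects $g^0$, $\bal$, $q_0$ are those of \cite{PSSZ}. Everything is proved here, including the existence and two-sided boundedness of $q_0$ and the positivity of $g^0$. The constant in \cite{PSSZ} involves a spectral gap and a resolvent bound for the operator on the periodicity cell. Ours involves neither, and it can be chosen to depend only on $a$ and $\mu_\pm$.

\medskip
\noindent{\sl Earlier results on convolution type operators}

Strong resolvent convergence in a symmetric setting was established in \cite{PZ17}. The non-symmetric parabolic problem was homogenized in \cite{PZ19} in moving coordinates, as had been done for convection-diffusion equations, see \cite{AO}. The cell problem and the formulas for $\bal$ and $g^0$ go back to \cite{PZ19}. Operator estimates for symmetric operators \eqref{Aeps} were obtained in \cite{PSSZ23} and refined by a corrector in \cite{PSSZc}.

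The only proof of \eqref{intro} known to us is that of \cite{PSSZ}. It isolates an eigenvalue of the Floquet--Bloch fibre operator near zero, and expands the Riesz projector and its product with the fibre operator by contour integration. Two appendices provide the stability of this eigenvalue and the properties of $q_0$.

\medskip
\noindent{\sl Methods of obtaining operator estimates}

The reduction of operator estimates to the periodicity cell, by scaling and the Gelfand transform, is due to Birman and Suslina \cite{BSu}, who then applied analytic perturbation theory. A different method, working in the physical space, is surveyed in \cite{ZhP}. The idea of replacing perturbation theory on the fibres by asymptotic expansions and variational estimates is also known: see Cherednichenko and Cooper \cite{CC}, Cherednichenko and D'Onofrio \cite{CD}, and the abstract schemes of Cooper and Waurick \cite{CW} and of Cooper, Kamotski and Smyshlyaev \cite{CKS}. Our argument belongs to this circle of ideas, although no result of these papers is used.

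\subsection{Method}
After the standard reduction, one has to approximate the resolvent of a fibre operator $\A(\bxi)$ in $L_2(\Omega)$, $\Omega=[0,1)^d$, with error $O(\eps^{-1})$. Put $s=(|\bxi|^2+\eps^2)^{1/2}$ and $\mm(f)=\int_\Omega q_0f\,d\x$. The energy inequality gives
\begin{equation}\label{intro2}
\|(\A(\bxi)+\eps^2I)^{-1}f\|\le C\big(s^{-2}|\mm(f)|+s^{-1}\|f\|\big).
\end{equation}
So an approximate solution is accurate enough as soon as its residual is $O(1)$ and the weighted mean of the residual is $O(s)$. A multiple of the function $1-i\sum_j\xi_jv_j$, where $v_j$ solve the cell problem, has both properties by Taylor's formula. This works for all $\bxi$ and $\eps$ at once. The drift needs no separate treatment, because it enters only through the imaginary part of a scalar denominator.

From \cite{PSSZ} we keep the weighted energy identity, its estimation by Fourier series, and the idea of deducing $g^0>0$ from it by letting $\bxi\to\0$. The combination of \eqref{intro2} with the test function replaces all the spectral analysis of \cite{PSSZ}. The density $q_0$ is obtained as a fixed point in a convex set of uniformly bounded functions, which replaces the second appendix of that paper.

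\subsection{Plan of the paper}
Section 1 introduces the fibre operators and proves the energy inequality. In Section 2 we define the effective characteristics and the test function. The resolvent is approximated in Section 3, and \eqref{intro} is deduced in Section 4. The Appendix contains the construction of $q_0$.

\subsection{Notation}
We write $\Omega=[0,1)^d$ and $\wt\Omega=[-\pi,\pi)^d$. Functions on $\Omega$ are identified with their $\Z^d$-periodic extensions, and numbers with constant functions. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ without indices refer to $L_2(\Omega)$, and $\wh u_\n=\int_\Omega u(\x)e^{-2\pi i\langle\n,\x\rangle}d\x$. Multiplication by $f$ is denoted by $[f]$. The letter $C$ stands for constants depending only on
\begin{equation}\label{data}
d,\quad \mu_\pm,\quad q_\pm,\quad \kappa,\quad M_1(a),\quad M_2(a),\quad M_3(a);
\end{equation}
these quantities are introduced in Section 1.

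\section{Convolution type operators: direct integral and energy inequality}

\subsection{The operator $\A$}
The following conditions are assumed throughout:
\begin{gather}
a\in L_1(\R^d),\qquad a\ge0,\qquad \|a\|_{L_1}>0,\qquad M_k(a):=\int_{\R^d}|\z|^ka(\z)\,d\z<\infty,\quad k=1,2,3;\label{Ha}\\
0<\mu_-\le\mu(\x,\y)\le\mu_+<\infty,\qquad \mu\ \text{is measurable and $\Z^d$-periodic in $\x$ and in $\y$}.\label{Hmu}
\end{gather}
The function $\nu(\x,\z):=a(\z)\mu(\x,\x-\z)$ is periodic in $\x$ and lies between $\mu_-a(\z)$ and $\mu_+a(\z)$. For $\eps=1$ the operator \eqref{Aeps} becomes
$$
\A u(\x)=\int_{\R^d}\nu(\x,\z)\big(u(\x)-u(\x-\z)\big)\,d\z .
$$
Given a function $F$ with $aF\in L_1(\R^d)$, put
$$
\B_Fu(\x):=\int_{\R^d}\nu(\x,\z)F(\z)u(\x-\z)\,d\z .
$$
By Minkowski's inequality, both in $L_2(\R^d)$ and in $L_2(\Omega)$ we have
\begin{equation}\label{Mink}
\|\B_F\|_{L_2\to L_2}\le\mu_+\int_{\R^d}a(\z)|F(\z)|\,d\z .
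\end{equation}
In particular, $\A=[p]-\B_1$ is bounded; here
$$
p(\x):=\int_{\R^d}\nu(\x,\z)\,d\z,\qquad \mu_-\|a\|_{L_1}\le p(\x)\le\mu_+\|a\|_{L_1}.
$$

\subsection{Decomposition into a direct integral}\label{sGel}
The Gelfand transform of a Schwartz function $u$ is
$$
\mathcal Gu(\bxi,\x)=(2\pi)^{-d/2}\sum_{\n\in\Z^d}u(\x+\n)e^{-i\langle\bxi,\x+\n\rangle},\qquad \bxi\in\wt\Omega .
$$
It is periodic in $\x$, and its $\n$-th Fourier coefficient is the value of the unitary Fourier transform of $u$ at $\bxi+2\pi\n$. By Plancherel's theorem, $\mathcal G$ extends to a unitary operator from $L_2(\R^d)$ onto $L_2(\wt\Omega\times\Omega)$. A Fourier multiplier with a bounded symbol $\Phi(\k)$ turns into multiplication of the $\n$-th coefficient by $\Phi(\bxi+2\pi\n)$.

Furthermore, $\mathcal G$ commutes with multiplication by bounded periodic functions and sends $u(\cdot-\z)$ to $e^{-i\langle\bxi,\z\rangle}\mathcal Gu(\bxi,\cdot-\z)$. Hence $\mathcal G\A\mathcal G^*$ is the direct integral of the bounded operators
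\begin{equation}\label{fibre}
\A(\bxi)u(\x)=\int_{\R^d}\nu(\x,\z)\big(u(\x)-e^{-i\langle\bxi,\z\rangle}u(\x-\z)\big)\,d\z,\qquad u\in L_2(\Omega),\quad\bxi\in\wt\Omega .
\end{equation}
By \eqref{Mink}, they depend continuously on $\bxi$ in the operator norm.

\subsection{The invariant density}
The equation $\A(\0)^*q_0=0$ reads
\begin{equation}\label{qeq}
p(\x)q_0(\x)=\int_{\R^d}\nu(\x+\z,\z)\,q_0(\x+\z)\,d\z .
\end{equation}

\begin{proposition}\label{pq}
Equation \eqref{qeq} has a periodic solution such that
$$
\int_\Omega q_0\,d\x=1,\qquad 0<q_-\le q_0(\x)\le q_+<\infty\quad\text{a.e.}
$$
The bounds $q_\pm$ can be chosen to depend only on $a$ and $\mu_+/\mu_-$.
\end{proposition}

The proof is given in the Appendix, and uniqueness is shown in Lemma \ref{lcell}. Define the weighted mean
$$
\mm(f):=\int_\Omega q_0(\x)f(\x)\,d\x .
$$
Then $\mm(1)=1$ and $|\mm(f)|\le q_+\|f\|$. Formula \eqref{fibre} also defines $\A(\0)$ on $L_1(\Omega)$, and Fubini's theorem together with \eqref{qeq} gives
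\begin{equation}\label{inv}
\mm\big(\A(\0)f\big)=0,\qquad f\in L_1(\Omega).
\end{equation}

\subsection{Lower bound for the quadratic form}
There is $\kappa>0$, depending only on $a$, such that
\begin{equation}\label{kappa}
\sigma(\k):=\int_{\R^d}a(\z)\big(1-\cos\langle\k,\z\rangle\big)\,d\z\ge\kappa\min\{|\k|^2,1\},\qquad\k\in\R^d .
\end{equation}
Indeed, choose $R$ with $\int_{|\z|<R}a\,d\z>0$. For $|\k|\le1/R$ we have $\sigma(\k)\ge\frac14\int_{|\z|<R}a(\z)\langle\k,\z\rangle^2d\z$, which is a positive definite quadratic form in $\k$. For $|\k|\ge1/R$ the function $\sigma$ is continuous and positive, and it tends to $\|a\|_{L_1}$ at infinity by the Riemann--Lebesgue lemma. This proves \eqref{kappa}.

From now on we use the notation
$$
s:=(|\bxi|^2+\eps^2)^{1/2},\qquad \gamma:=q_-\min\Big\{1,\frac{\mu_-\kappa}{1+\pi^2d}\Big\}.
$$
Note that $\gamma\le q_-\le1$.

\begin{lemma}\label{len}
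For $\bxi\in\wt\Omega$, $\eps\ge0$ and $u\in L_2(\Omega)$ we have
\begin{equation}\label{energy}
\Re\big(q_0(\A(\bxi)+\eps^2I)u,u\big)\ge\gamma\big(s^2\|u\|^2+\|u-\wh u_\0\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $q_0\ge\gamma$, it suffices to consider $\eps=0$. Take $X=u(\x)$ and $Y=e^{-i\langle\bxi,\z\rangle}u(\x-\z)$ in the identity $2\Re\big((X-Y)\overline X\big)=|X-Y|^2+|X|^2-|Y|^2$, and integrate against $q_0(\x)\nu(\x,\z)$ over $\Omega\times\R^d$. The last two terms contribute $\mm(\A(\0)|u|^2)$, which vanishes by \eqref{inv}. Using $q_0\nu\ge q_-\mu_-a$ and Parseval's identity, we get
\begin{align*}
\Re\big(q_0\A(\bxi)u,u\big)&\ge\frac{q_-\mu_-}2\int_{\R^d}a(\z)\int_\Omega\big|u(\x)-e^{-i\langle\bxi,\z\rangle}u(\x-\z)\big|^2d\x\,d\z\\
&=q_-\mu_-\sum_{\n\in\Z^d}\sigma(\bxi+2\pi\n)\,|\wh u_\n|^2 .
\end{align*}
We have $|\bxi|^2\le\pi^2d$, and $|\bxi+2\pi\n|\ge\pi$ for $\n\ne\0$. Hence, by \eqref{kappa},
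$$
\sigma(\bxi)\ge\frac{\kappa|\bxi|^2}{1+\pi^2d},\qquad \sigma(\bxi+2\pi\n)\ge\kappa\ge\frac{\kappa(|\bxi|^2+1)}{1+\pi^2d},\quad\n\ne\0 .
$$
Summation over $\n$ gives \eqref{energy}.
\end{proof}

\begin{corollary}\label{ckey}
For $\bxi\in\wt\Omega$ and $\eps>0$ the operator $\A(\bxi)+\eps^2I$ is invertible, and
\begin{equation}\label{key}
\|(\A(\bxi)+\eps^2I)^{-1}f\|\le\gamma^{-1}\big(s^{-2}|\mm(f)|+q_+s^{-1}\|f\|\big),\qquad f\in L_2(\Omega).
\end{equation}
\end{corollary}

\begin{proof}
Invertibility follows from \eqref{energy}, the Lax--Milgram lemma and the invertibility of $[q_0]$. Let $(\A(\bxi)+\eps^2I)u=f$, and put $E=(s^2\|u\|^2+\|u-\wh u_\0\|^2)^{1/2}$. Since $|\wh u_\0|\le\|u\|\le E/s$, inequality \eqref{energy} yields
$$
\gamma E^2\le|(q_0f,u)|\le|\mm(f)|\,|\wh u_\0|+q_+\|f\|\,\|u-\wh u_\0\|\le\big(s^{-1}|\mm(f)|+q_+\|f\|\big)E .
$$
It remains to use $\|u\|\le E/s$ once more.
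\end{proof}

For fixed $\eps>0$ the bound \eqref{key} is uniform in $\bxi$. Therefore $\A+\eps^2I$ is invertible, and its inverse has the fibres $(\A(\bxi)+\eps^2I)^{-1}$.

\section{Effective characteristics and the test function}

\subsection{The cell problem}

\begin{lemma}\label{lcell}
If $f\in L_2(\Omega)$ and $\mm(f)=0$, then the problem $\A(\0)v=f$, $\mm(v)=0$ has a unique solution $v\in L_2(\Omega)$, and $\|v\|\le C\|f\|$. The kernel of $\A(\0)^*$ is spanned by $q_0$.
\end{lemma}

\begin{proof}
By \eqref{energy}, the form $(q_0\A(\0)\,\cdot\,,\cdot)$ is coercive on $H=\{u\in L_2(\Omega):\wh u_\0=0\}$. The Lax--Milgram lemma gives $u\in H$ with $\|u\|\le\gamma^{-1}q_+\|f\|$ such that $q_0(\A(\0)u-f)$ is orthogonal to $H$, that is, constant. By \eqref{inv} this constant is zero, so we can take $v=u-\mm(u)$. Uniqueness holds because, by \eqref{energy}, $\A(\0)$ annihilates only constants. Finally, in view of \eqref{inv} we have shown that the range of $\A(\0)$ is the orthogonal complement of $q_0$. This is the last assertion.
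\end{proof}

Put
\begin{equation}\label{alpha}
w_j(\x):=\int_{\R^d}\nu(\x,\z)z_j\,d\z,\qquad\alpha_j:=\mm(w_j),\qquad\bal:=(\alpha_1,\dots,\alpha_d)^t ,
\end{equation}
and let $v_j\in L_2(\Omega)$ solve
\begin{equation}\label{cell}
\A(\0)v_j=w_j-\alpha_j,\qquad\mm(v_j)=0,\qquad j=1,\dots,d .
\end{equation}
The functions $v_j$ are real by uniqueness, and $\|v_j\|\le C$ since $|w_j|\le\mu_+M_1(a)$. The {\it effective matrix} $g^0$ is the real symmetric matrix with the entries
\begin{equation}\label{g0}
g^0_{kl}:=\frac12\int_\Omega q_0(\x)\int_{\R^d}\nu(\x,\z)\big(z_kz_l+z_kv_l(\x-\z)+z_lv_k(\x-\z)\big)\,d\z\,d\x .
\end{equation}
Shifting $\x$ by $\z$ and then putting $\y=\x+\z$, we can rewrite this as
$$
g^0_{kl}=\frac12\int_\Omega\int_{\R^d}\big((x_k-y_k)(x_l-y_l)-v_k(\x)(x_l-y_l)-v_l(\x)(x_k-y_k)\big)a(\y-\x)\mu(\y,\x)q_0(\y)\,d\y\,d\x .
$$
Thus $\bal$, $v_j$ and $g^0$ are exactly those of \cite[Section 2.2]{PSSZ}. Let $\A^0:=-\operatorname{div}g^0\nabla$ with the domain $H^2(\R^d)$. The symbol of $\A^0+\langle\bal,\nabla\rangle$ is
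$$
\lambda(\k):=\langle g^0\k,\k\rangle+i\langle\bal,\k\rangle .
$$

\subsection{The test function}
For $\bxi\in\wt\Omega$ put
$$
V:=\sum_{j=1}^d\xi_jv_j,\qquad\varphi:=1-iV .
$$
The function $V$ is real, $\mm(V)=0$ and $\|V\|\le C|\bxi|$.

\begin{proposition}\label{ptest}
For all $\bxi\in\wt\Omega$ we have
\begin{equation}\label{quasi}
\A(\bxi)\varphi=\lambda(\bxi)+r,\qquad\|r\|\le C|\bxi|^2,\qquad|\mm(r)|\le C|\bxi|^3 .
\end{equation}
\end{proposition}

\begin{proof}
Write $t=t(\z)=\langle\bxi,\z\rangle$. By \eqref{fibre} and \eqref{cell},
$$
\A(\bxi)=\A(\0)+\B_{1-e^{-it}},\qquad\A(\0)\varphi=i\langle\bal,\bxi\rangle-\B_{it}1 .
$$
Hence $\A(\bxi)\varphi=i\langle\bal,\bxi\rangle+h_2+h_3$, where
$$
h_2:=\B_{t^2/2}1+\B_tV,\qquad h_3:=\B_{1-e^{-it}-it-t^2/2}1-i\,\B_{1-e^{-it}-it}V .
$$
Since $|1-e^{-it}-it|\le t^2/2$ and $|1-e^{-it}-it-t^2/2|\le|t|^3/6$, estimate \eqref{Mink} gives $\|h_2\|\le C|\bxi|^2$ and $\|h_3\|\le C|\bxi|^3$. By \eqref{g0}, $\mm(h_2)=\langle g^0\bxi,\bxi\rangle$. So \eqref{quasi} holds with $r=h_2-\mm(h_2)+h_3$, because $|\bxi|\le\pi\sqrt d$.
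\end{proof}

\begin{corollary}\label{cpos}
The matrix $g^0$ is positive definite: $\langle g^0\k,\k\rangle\ge\gamma|\k|^2$ for all $\k\in\R^d$.
\end{corollary}

\begin{proof}
We have $\|\varphi\|\ge1$, since $\Re\varphi=1$. By \eqref{energy}, \eqref{quasi} and the relation $\mm(V)=0$,
$$
\gamma|\bxi|^2\le\Re\big(q_0\A(\bxi)\varphi,\varphi\big)=\Re\big(\lambda(\bxi)+\mm(r)+i\,\mm(rV)\big)\le\langle g^0\bxi,\bxi\rangle+C|\bxi|^3 .
$$
Put $\bxi=\tau\k$, divide by $\tau^2$ and let $\tau\to0$.
\end{proof}

\section{Approximation of the resolvent $(\A+\eps^2I)^{-1}$}

\subsection{Approximation on a fibre}

\begin{theorem}\label{tfib}
For all $\bxi\in\wt\Omega$, $\eps>0$ and $f\in L_2(\Omega)$ we have
\begin{equation}\label{efib}
\Big\|(\A(\bxi)+\eps^2I)^{-1}f-\frac{\mm(f)}{\lambda(\bxi)+\eps^2}\Big\|\le\frac Cs\,\|f\| .
\end{equation}
\end{theorem}

\begin{proof}
Let $\|f\|=1$ and $c:=\mm(f)/(\lambda(\bxi)+\eps^2)$. By Corollary \ref{cpos}, $\Re(\lambda(\bxi)+\eps^2)\ge\gamma s^2$, so $|c|\le Cs^{-2}$. According to \eqref{quasi}, the residual of the approximate solution $c\varphi$ is
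$$
h:=(\A(\bxi)+\eps^2I)(c\varphi)-f=\mm(f)-f+c\,(r-i\eps^2V).
$$
The functions $\mm(f)-f$ and $V$ have zero weighted mean. Therefore
$$
|\mm(h)|=|c\,\mm(r)|\le Cs,\qquad\|h\|\le C+Cs^{-2}\big(|\bxi|^2+\eps^2|\bxi|\big)\le C .
$$
Applying \eqref{key} to $h$, we obtain $\|c\varphi-(\A(\bxi)+\eps^2I)^{-1}f\|\le Cs^{-1}$. Finally, $\|c\varphi-c\|=|c|\,\|V\|\le Cs^{-1}$.
\end{proof}

\subsection{Approximation in $L_2(\R^d)$}

\begin{theorem}\label{twhole}
For all $\eps>0$ we have
\begin{equation}\label{ewhole}
\big\|(\A+\eps^2I)^{-1}-(\A^0+\langle\bal,\nabla\rangle+\eps^2I)^{-1}[q_0]\big\|_{L_2(\R^d)\to L_2(\R^d)}\le C\eps^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
By Section \ref{sGel}, the fibre of the second operator in \eqref{ewhole} sends $f\in L_2(\Omega)$ to
$$
\sum_{\n\in\Z^d}\frac{\wh{(q_0f)}_\n\,e^{2\pi i\langle\n,\x\rangle}}{\lambda(\bxi+2\pi\n)+\eps^2}.
$$
The term with $\n=\0$ is the constant subtracted in \eqref{efib}. For $\n\ne\0$, Corollary \ref{cpos} shows that the denominator has modulus at least $\gamma\pi^2+\eps^2\ge2\pi\sqrt\gamma\,\eps$. So the sum of these terms has norm at most $C\eps^{-1}\|f\|$. Since $s\ge\eps$, Theorem \ref{tfib} now shows that every fibre of the difference in \eqref{ewhole} has norm at most $C\eps^{-1}$.
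\end{proof}

\section{Homogenization of the operator $\A_\eps$}

\subsection{The main theorem}

\begin{theorem}\label{main}
Assume \eqref{Ha} and \eqref{Hmu}. Let $q_0$ be the function from Proposition {\rm\ref{pq}}, let $q_0^\eps(\x)=q_0(\x/\eps)$, and let $\bal$ and $\A^0=-\operatorname{div}g^0\nabla$ be defined by \eqref{alpha}--\eqref{g0}. Then $\A_\eps+I$ is invertible for every $\eps>0$, and
\begin{equation}\label{emain}
\big\|(\A_\eps+I)^{-1}-(\A^0+\eps^{-1}\langle\bal,\nabla\rangle+I)^{-1}[q_0^\eps]\big\|_{L_2(\R^d)\to L_2(\R^d)}\le C\eps .
\end{equation}
The constant $C$ depends only on the quantities \eqref{data}. In particular, it can be chosen to depend only on $a$ and $\mu_\pm$.
\end{theorem}

\begin{proof}
The dilation $T_\eps u(\x)=\eps^{d/2}u(\eps\x)$ is unitary in $L_2(\R^d)$. A change of variables gives
$$
T_\eps^*\A T_\eps=\eps^2\A_\eps,\qquad T_\eps^*\nabla T_\eps=\eps\nabla,\qquad T_\eps^*[q_0]T_\eps=[q_0^\eps].
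$$
Hence the difference in \eqref{emain} is unitarily equivalent to $\eps^2$ times the difference in \eqref{ewhole}. The last assertion follows from Proposition \ref{pq}.
\end{proof}

\subsection{Concluding remarks}\

1. {\it The constant.} Any $\kappa>0$ satisfying \eqref{kappa} and any two-sided bounds $q_\pm$ for $q_0$ may be used in \eqref{data}. The constants of \cite[Section 1.6]{PSSZ} are defined so that $\sigma(\k)\ge\frac14\mathcal M(a)|\k|^2$ for $|\k|\le r(a)$ and $\sigma(\k)\ge\mathcal C_{r(a)}(a)$ for $|\k|\ge r(a)$. One may therefore take $\kappa=\min\{\frac14\mathcal M(a),\mathcal C_{r(a)}(a)\}$. So our constant is controlled by a subset of the parameters listed in \cite[Theorem 4.1]{PSSZ}; the spectral quantities $d_0$ and $K$ of that paper are not needed.

\smallskip
2. {\it Fewer moments.} The third moment was used only to estimate $h_3$. Suppose merely that $M_2(a)<\infty$, and put
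$$
\omega(\tau):=\tau+\int_{\R^d}a(\z)|\z|^2\min\{1,\tau|\z|\}\,d\z .
$$
Then $\omega$ increases, $\omega(\tau)/\tau$ does not increase, and $\omega(+0)=0$. Since $|1-e^{-it}-it-t^2/2|\le\min\{t^2,|t|^3\}$, we get $\|h_3\|\le C|\bxi|^2\omega(|\bxi|)$. The proof of Corollary \ref{cpos} still applies, and in the proof of Theorem \ref{tfib} we now have $|\mm(h)|\le C\omega(s)$. The error on each fibre is then at most $C\omega(s)s^{-2}+C\eps^{-1}\le C\omega(\eps)\eps^{-2}$. Thus \eqref{emain} holds with $C\omega(\eps)$ on the right. This recovers the statements of \cite[Section 4.2]{PSSZ} that, as $\eps\to0$, the error is $o(1)$ if $M_2(a)<\infty$ and $O(\eps^{k-2})$ if the moment of order $k\in(2,3)$ is finite.

\smallskip
3. {\it Sharpness.} Let $\mu\equiv1$, $\int\z\,a(\z)\,d\z=\0$ and $\beta:=\int z_1^3a(\z)\,d\z\ne0$. Then $q_0=1$, $\bal=\0$ and $v_j=0$, and both operators in \eqref{emain} are Fourier multipliers with continuous symbols. At $\k=(1,0,\dots,0)^t$ the symbol of $\A^0$ equals $g^0_{11}$, while that of $\A_\eps$ equals $g^0_{11}-i\beta\eps/6+o(\eps)$. Hence the order $\eps$ in \eqref{emain} cannot be improved.

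\section{Appendix. Construction of the invariant density}

We prove Proposition \ref{pq}. The upper bound comes from an inequality of Lasota--Yorke type, compare \cite{LY}, and the fixed point from the averaging argument of Markov and Kakutani. Truncation of the kernel is also used in \cite[Section 6]{PSSZ}. The lower bound uses convolution powers, as in \cite[Lemma 4.2]{PZ19}.

Put $\theta=\mu_+/\mu_-$ and $b(\z)=\|a\|_{L_1}^{-1}\sum_{\n\in\Z^d}a(\n-\z)$. Then $b$ is a probability density on the torus $\R^d/\Z^d$; we denote convolution on the torus by $*$. For $\psi=pq_0$ equation \eqref{qeq} takes the form $\mathbf G\psi=\psi$, where
$$
\mathbf G\psi(\x):=\int_{\R^d}\frac{\nu(\x+\z,\z)}{p(\x+\z)}\,\psi(\x+\z)\,d\z .
$$
The definition of $p$ and the bounds on $\nu$ and $p$ show that
\begin{equation}\label{Gprop}
\int_\Omega\mathbf G\psi\,d\x=\int_\Omega\psi\,d\x,\qquad\theta^{-1}\,b*\psi\le\mathbf G\psi\le\theta\,b*\psi\qquad\text{for }\psi\ge0 .
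\end{equation}
In particular, $\mathbf G$ is bounded in $L_2(\Omega)$.

\subsection{A bounded fixed point}
Choose $N\ge1$ so large that $b_N:=\min\{b,N\}$ satisfies $\theta\|b-b_N\|_{L_1(\Omega)}\le1/2$. Consider the set
$$
\mathcal K:=\Big\{\psi\in L_2(\Omega):\ 0\le\psi\le2\theta N,\ \int_\Omega\psi\,d\x=1\Big\}.
$$
It contains the function $1$ and is convex, closed and bounded, hence weakly compact. For $\psi\in\mathcal K$, by \eqref{Gprop},
$$
\mathbf G\psi\le\theta\,b_N*\psi+\theta\,(b-b_N)*\psi\le\theta N\|\psi\|_{L_1}+\tfrac12\|\psi\|_{L_\infty}\le2\theta N ,
$$
so $\mathbf G\mathcal K\subset\mathcal K$. The averages $\psi_n=n^{-1}\sum_{j=0}^{n-1}\mathbf G^j1$ belong to $\mathcal K$, and $\mathbf G\psi_n-\psi_n=n^{-1}(\mathbf G^n1-1)\to0$ in $L_2(\Omega)$. The weak limit $\psi$ of a subsequence therefore lies in $\mathcal K$ and satisfies $\mathbf G\psi=\psi$.

\subsection{The lower bound}
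The function $b_N*b_N$ is continuous, non-negative and not identically zero. So it is positive on a ball of some radius $\rho>0$. Its $j$-th convolution power $b_N^{*2j}$ is continuous and positive on the image in the torus of a ball of radius $j\rho$. Fix $j$ with $j\rho>\sqrt d$. Then this image is the whole torus, and $\delta:=\min b_N^{*2j}>0$. Iterating the inequality $\psi=\mathbf G\psi\ge\theta^{-1}b_N*\psi$, we find
$$
\psi\ge\theta^{-2j}\,b_N^{*2j}*\psi\ge\theta^{-2j}\delta .
$$
Finally, put $q_0=c\psi/p$ with $c^{-1}=\int_\Omega\psi/p\,d\x$. This function solves \eqref{qeq} and has integral $1$. Since $\theta^{-1}\le c/p\le\theta$, we have
$$
\theta^{-2j-1}\delta\le q_0\le2\theta^2N .
$$
The numbers $N$, $j$ and $\delta$ depend only on $a$ and $\theta$. Proposition \ref{pq} is proved.\qed

\begin{thebibliography}{99}

\bibitem{AO} G.~Allaire, R.~Orive, {\it Homogenization of periodic non self-adjoint problems with large drift and potential}, ESAIM Control Optim. Calc. Var. {\bf 13} (2007), 735--749.

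\bibitem{BSu} M.~Sh.~Birman, T.~A.~Suslina, {\it Second order periodic differential operators. Threshold properties and homogenization}, St. Petersburg Math. J. {\bf 15} (2004), 639--714.

\bibitem{CC} K.~Cherednichenko, S.~Cooper, {\it Resolvent estimates for high-contrast elliptic problems with periodic coefficients}, Arch. Ration. Mech. Anal. {\bf 219} (2016), 1061--1086.

\bibitem{CD} K.~Cherednichenko, S.~D'Onofrio, {\it Operator-norm convergence estimates for elliptic homogenisation problems on periodic singular structures}, arXiv:1801.02097.

\bibitem{CKS} S.~Cooper, I.~V.~Kamotski, V.~P.~Smyshlyaev, {\it Quantitative multiscale operator-type approximations for asymptotically degenerating spectral problems}, arXiv:2307.13151.

\bibitem{CW} S.~Cooper, M.~Waurick, {\it Fibre homogenisation}, J. Funct. Anal. {\bf 276} (2019), 3363--3405.

\bibitem{LY} A.~Lasota, J.~A.~Yorke, {\it On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. {\bf 186} (1973), 481--488.

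\bibitem{PSSZ23} A.~Piatnitski, V.~Sloushch, T.~Suslina, E.~Zhizhina, {\it On operator estimates in homogenization of nonlocal operators of convolution type}, J. Differential Equations {\bf 352} (2023), 153--188.

\bibitem{PSSZc} A.~Piatnitski, V.~Sloushch, T.~Suslina, E.~Zhizhina, {\it Homogenization of nonlocal convolution type operators: approximation for the resolvent with corrector}, arXiv:2311.16574.

\bibitem{PSSZ} A.~Piatnitski, V.~Sloushch, T.~Suslina, E.~Zhizhina, {\it Homogenization of non-symmetric convolution type operators}, arXiv:2506.07176.

\bibitem{PZ17} A.~Piatnitski, E.~Zhizhina, {\it Periodic homogenization of nonlocal operators with a convolution-type kernel}, SIAM J. Math. Anal. {\bf 49} (2017), 64--81.

\bibitem{PZ19} A.~Piatnitski, E.~Zhizhina, {\it Homogenization of biased convolution type operators}, Asymptot. Anal. {\bf 115} (2019), 241--262.

\bibitem{ZhP} V.~V.~Zhikov, S.~E.~Pastukhova, {\it Operator estimates in homogenization theory}, Russian Math. Surveys {\bf 71} (2016), 417--511.

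\end{thebibliography}

\end{document}
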